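\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nn}[1]{\lVert #1\rVert_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle_n}

\begin{document}

\title{\bf The Price of Greedy Splitting in Early Stopping for Regression Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
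\maketitle

\begin{abstract}
We study how much is lost when a CART regression tree is stopped by the discrepancy principle rather than at its best size. The complexity remainder in the oracle inequality of Miftachov and Rei\ss{} is replaced by the geometric mean of approximation error and complexity, taken inside the minimum over tree sizes. This amounts to a factor of at most $\sqrt{\log(dn)}$ for $n$ observations in dimension $d$. A linear model with Gaussian noise shows that a factor $\sqrt{\log d}$ is indeed lost. Hence the oracle inequality known for independent splitting is false for CART, and the new bound has the optimal order for $d$ between a power of $n$ and $\exp(n^{1/20})$. Under Gaussian noise, a randomised two-step rule avoids the loss in every dimension. Its oracle inequality has a leading constant arbitrarily close to one and no complexity remainder.
\end{abstract}

\section{Introduction}

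The CART algorithm of \citet{breiman1984} refines a partition of the covariate space greedily, and the quality of the resulting tree depends on where the refinement ends. Pruning answers this question after the whole tree has been grown. \citet{mr2025} proposed to stop as soon as the global residual norm falls to a threshold $\kappa$ close to the noise level.

Write $L_t$, $B_t$ and $S_t$ for the empirical loss, the approximation error and the stochastic error of the interpolated tree of size $t$. Let $\tau$ be the stopping time and $\Delta=|\kappa-\nn{\eps}^2|$ the error of the threshold. The main theorem of \citet[Section 4.4]{mr2025} states for $\bar\sigma$-subgaussian noise that
\begin{equation}\label{EqMR}
\E[L_\tau]\le 9\,\E\Big[\inf_{t}(B_t+S_t)\Big]+2\E[\Delta]+24\,\frac{\bar\sigma^2\log((d\vee2)n)}{n}\,\E[\tau_b+1],
\end{equation}
where $\tau_b$ is the first time at which $B_t=S_t$. The last term involves the unknown random size $\tau_b$ and is not controlled by the oracle loss. For best-first trees whose splits are independent of the data, the same authors obtain a remainder of only $\sigma^2\log(n)/n$. One would therefore hope that for CART as well
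\begin{equation}\label{EqHope}
\E[L_\tau]\le C\Big(\E\Big[\inf_tL_t\Big]+\E[\Delta]+\frac{\sigma^2}{\sqrt n}\Big)
\end{equation}
with a numerical constant $C$. Our results are the following.

\begin{itemize}
\item The last term in \eqref{EqMR} can be replaced by a multiple of $(B_k\,\bar\sigma^2k\log(8edn/k)/n)^{1/2}$, placed inside the minimum over the tree sizes $k$ (Theorem \ref{ThmDep}). Relative to the benchmark $\min_k(L_k+\bar\sigma^2k/n)$, early stopping thus loses at most a factor of order $\sqrt{\log(dn)}$. For independent splitting the remainder becomes $8\sigma^2/n$, under second moments only (Theorem \ref{ThmInd}).

\item Inequality \eqref{EqHope} is false for breadth-first and for best-first CART. Even relative to the larger benchmark above, a factor of order $\sqrt{\log d}$ is lost. When $\log d$ and $\log(dn)$ are comparable, the geometric-mean remainder is attained throughout the range in which it dominates (Theorem \ref{ThmLower}).

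\item For Gaussian noise, the loss can be avoided by changing the rule. We perturb the responses slightly, continue to a second residual threshold and select among the trees grown so far. This matches the best generation of the \emph{unperturbed} tree up to a factor arbitrarily close to one and a remainder of order $\sigma^2\sqrt{\log(n)/n}$ (Theorem \ref{ThmTwo}).
\end{itemize}

Our upper bound refines known arguments. Comparing the stopped estimator with another iterate through their residuals goes back to \citet{bhr2018}, and we use the pathwise form in \citet[Lemma 2.2]{stankewitz2024}. For orthogonal matching pursuit with $p$ covariates, Theorem 1.2 of the latter paper has an additive remainder of order $k\log(p)/n$ inside the minimum. The cross term is handled by a union bound over partitions as in \citet{mr2025}, with weights in the manner of \citet{bbm1999}. The lower bound rests on a selection effect related to the search degrees of freedom of \citet{tibshirani2015}. We know of no earlier lower bound of this kind for trees.

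Estimating optimism by perturbing the responses is due to \citet{ye1998}, among others. The Gaussian decoupling that we use underlies the work of \citet{harris2016}, \citet{oliveira2024} and \citet{leiner2025}. \citet{harris2016} controls the effect of the perturbation through assumptions on the size and accuracy of the selected models. We use a smaller perturbation and a change of measure, so that the tree need not be stable in any sense. Following early stopping by a selection step is an idea of \citet{bhr2018}. \citet{mr2025} study a different two-step method, based on pruning, empirically.

Other ways of regularising trees have their own theory. \citet{gey2005} treat pruning and \citet{kt2024} trees of prescribed depth. More recently, \citet{xgt2026} prove oracle inequalities for globally optimal trees, and \citet{xct2026} establish spatial adaptation of the minimum impurity decrease rule under structural assumptions.

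Section \ref{SecTrees} fixes the setting. Section \ref{SecOI} contains the upper bounds, Section \ref{SecLower} the lower bound and Section \ref{SecTwo} the two-step rule. Section \ref{SecConc} states what remains open. The proofs are in the Appendix.

\section{Regression trees}\label{SecTrees}

\subsection{Regression model}

We observe i.i.d.\ pairs $(X_i,Y_i)\in\R^d\times\R$ with
\[
Y_i=f(X_i)+\eps_i,\qquad \E[\eps_i\,|\,X_i]=0,\qquad \operatorname{Var}(\eps_i\,|\,X_i)=\sigma^2,\qquad i=1,\dots,n.
\]
The points of the design $X=(X_1,\dots,X_n)$ are almost surely distinct. Functions are identified with their vectors of values on the design. We write $\ip{u}{v}=n^{-1}\sum_iu_iv_i$ and $\nn{u}^2=\ip uu$, while $|u|$ is the Euclidean norm. The noise is called \emph{$\bar\sigma$-subgaussian} if $\E[\exp(\lambda^\top\eps)\,|\,X]\le\exp(\bar\sigma^2|\lambda|^2/2)$ for all $\lambda\in\R^n$. The letters $c,C$ denote positive numerical constants that may change from line to line.

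\subsection{Regression tree algorithm}

A split divides a node $A$ with $n_A$ design points, by thresholding one coordinate, into two nodes $A',A''$ that both contain design points. For $y\in\R^n$ with node averages $\bar y_{A'},\bar y_{A''}$, put
\begin{equation}\label{EqD}
D(y)=\frac{\sqrt{n_{A'}n_{A''}}}{n_A}\,|\bar y_{A'}-\bar y_{A''}|.
\end{equation}
The \emph{impurity gain} of the split is $D(Y)^2$, and CART chooses the split of $A$ with the largest gain. Ties are broken by a fixed rule. \emph{Breadth-first} (global) growth splits, in each generation, every leaf with at least two points. \emph{Best-first} (semi-global) growth splits only the leaf with the largest gain.

Both produce refining partitions, ending with $n$ singletons. Let $\K$ be the random set consisting of $0$ and the sizes of these partitions. For $k\in\K\setminus\{0\}$ let $\Pi_k$ be the orthogonal projection onto the functions that are constant on the cells, and let $\Pi_0=0$.

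\subsection{Projection flow and stopping rule}

For consecutive $k<k'$ in $\K$ and $\alpha\in[0,1]$ set $\Pi_{(1-\alpha)k+\alpha k'}=(1-\alpha)\Pi_k+\alpha\Pi_{k'}$. The operators $\Pi_t$, $t\in[0,n]$, commute and increase continuously from $0$ to $\Id$. Define
\begin{gather*}
\hat F_t=\Pi_tY,\qquad R_t^2=\nn{Y-\hat F_t}^2,\qquad L_t=\nn{\hat F_t-f}^2,\\
B_t=\nn{(\Id-\Pi_t)f}^2,\qquad S_t=\nn{\Pi_t\eps}^2 .
\end{gather*}
Then $R_t^2$ and $B_t$ are non-increasing and $S_t$ is non-decreasing. For $k\in\K$ we have $L_k=B_k+S_k$.

\begin{definition}
For a possibly random threshold $\kappa\ge0$, the \emph{early stopping rule} is $\tau=\inf\{t\in[0,n]:R_t^2\le\kappa\}$. We put $\Delta=|\kappa-\nn\eps^2|$.
\end{definition}

By continuity, $R_\tau^2=\kappa\wedge\nn Y^2$.

\section{Oracle inequalities}\label{SecOI}

\subsection{Error decomposition under early stopping}

For $k\in\K$ introduce the \emph{cross term} $\Gamma_k=\ip{(\Id-\Pi_k)f}{\eps}$, so that
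\begin{equation}\label{EqRes}
R_k^2-\nn\eps^2=B_k-S_k+2\Gamma_k .
\end{equation}
The following bounds are deterministic and hold for any refining sequence of partitions.

\begin{proposition}\label{PropPath}
For every $k\in\K$,
\begin{align}
L_\tau&\le4\max(B_k,S_k)+4|\Gamma_k|+2\Delta,\label{EqUp}\\
L_\tau&\ge\tfrac12\big(\kappa\wedge\nn Y^2-R_k^2\big)-L_k.\label{EqLow}
\end{align}
\end{proposition}

\begin{remark}
By \eqref{EqRes} and \eqref{EqLow}, a large negative cross term at a good tree forces a large loss at $\tau$. The cross term is therefore more than an artefact of the upper bound.
\end{remark}

Since we compare only with actual trees, no interpolation error appears. The next lemma shows that this restriction costs little.

\begin{lemma}\label{LemInt}
We have $\min_{k\in\K}L_k\le2\inf_{t\in[0,n]}(B_t+S_t)$.
\end{lemma}

\subsection{Bounding the cross term}

Put $\omega_0=0$ and $\omega_k=k\log(8edn/k)$ for $1\le k\le n$.

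\begin{lemma}\label{LemUnif}
Let the noise be $\bar\sigma$-subgaussian and let the axis-parallel splits depend on the data in any way. There are random variables $\xi,\xi'\ge0$ with expectations at most $2$ such that, for all $k\in\K$,
\begin{align}
\Gamma_k^2&\le2\bar\sigma^2B_k(\omega_k+\xi)/n,\label{EqCross}\\
L_k&\le2(R_k^2-\nn\eps^2)+\bar\sigma^2(18\omega_k+16\xi'+8)/n.\label{EqTrain}
\end{align}
\end{lemma}

\subsection{Main results for semi-global and global early stopping}

\begin{theorem}[Independent splitting]\label{ThmInd}
If the partitions are independent of $\eps$ given the design, then
\[
\E[L_\tau]\le9\inf_{t\in[0,n]}\E[L_t]+2\E[\Delta]+\frac{8\sigma^2}{n}.
\]
\end{theorem}

\begin{remark}
The corresponding theorems of \citet{mr2025} assume Gaussian noise. Their remainder has order $\sigma^2\log(n)/n$ for best-first growth, and it carries a further factor of order $\E[\operatorname{trace}(\Pi_{\tau_b}^2)\vee1]$ for breadth-first growth.
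\end{remark}

\begin{theorem}[Dependent splitting]\label{ThmDep}
Let the noise be $\bar\sigma$-subgaussian. For any data-dependent axis-parallel splitting, in particular for CART with either growth order, and every $\theta>0$,
\begin{equation}\label{EqMain}
\E[L_\tau]\le\E\bigg[\min_{k\in\K}\bigg\{(4+\theta)\max(B_k,S_k)+6\sqrt{B_k\,\frac{\bar\sigma^2\omega_k}{n}}\bigg\}\bigg]+2\E[\Delta]+\frac{16\bar\sigma^2}{\theta n}.
\end{equation}
In particular,
\begin{equation}\label{EqMain2}
\E[L_\tau]\le\Big(5+3\sqrt{\log(8edn)}\Big)\,\E\Big[\min_{k\in\K}\Big(L_k+\frac{\bar\sigma^2k}{n}\Big)\Big]+2\E[\Delta]+\frac{16\bar\sigma^2}{n}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem \ref{ThmDep} implies \eqref{EqMR}, up to the numerical constant in its last term. By monotonicity, $\max(B_k,S_k)$ is minimised at one of the sizes neighbouring $\tau_b$, so at some $k\le2\tau_b+1$. By Lemma \ref{LemInt} the minimum is at most $2\inf_t(B_t+S_t)$. Now take $\theta=1/4$ and use $6\sqrt{xy}\le x/4+36y$.

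The new remainder vanishes at a tree that represents $f$ exactly. In the classical regime $B_k\asymp S_k\asymp\bar\sigma^2k/n$, it costs $\sqrt{\log(dn)}$ instead of $\log(dn)$.
\end{remark}

Because $\tau_b$ has disappeared, a bound on the training error at any one depth now gives a risk bound for the stopped tree. \citet[Theorem 4.2]{kt2024} prove the following. If $g(x)=\sum_jg_j(x_j)$ and the total variations of the $g_j$ sum to $V$, then the CART tree of depth $J\ge1$ has training error at most $\nn{Y-g}^2+V^2/(J+3)$.

\begin{corollary}\label{CorAdd}
Let $f$ be additive with total variations summing to $V$, and let the noise be $\bar\sigma$-subgaussian. Then breadth-first CART satisfies
\[
\E[L_\tau]\le C\min_{J\ge1}\Big(\frac{V^2}{J+3}+\frac{\bar\sigma^22^J\log(2dn)}{n}\Big)+2\E[\Delta].
\]
For bounded $V$ and $\bar\sigma$, early stopping is thus consistent if $\log d=o(n)$ and $\E[\Delta]\to0$.
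\end{corollary}

\section{A lower bound}\label{SecLower}

The remainder in \eqref{EqMain} exceeds the order of $B_k+\bar\sigma^2k/n$ only when the ratio $b=nB_k/(\bar\sigma^2k)$ lies roughly between $1/\log(dn)$ and $\log(dn)$. The next theorem covers this range, with $\log d$ in place of $\log(dn)$.

\begin{theorem}[Lower bound for CART]\label{ThmLower}
There are numerical constants $c,C,C_0,n_0>0$ with the following property. Let
\[
n\ge n_0,\qquad C_0\le\log d\le n^{1/20},\qquad \frac{C_0}{\log d}\le b\le\frac{\log d}{C_0}.
\]
Then there are a design distribution on $[-1,1]^d$ and a linear function $f$ with $13$ non-zero coefficients and $|f|\le13\sigma$ such that the following holds under independent $N(0,\sigma^2)$ noise, for breadth-first as well as best-first CART.
\begin{enumerate}
\item[(a)] Some random $k^*\in\K$ satisfies $k^*\le2n^{2/3}$ and
\[
\E[B_{k^*}]\le Cb\,\sigma^2n^{-1/3},\qquad \E[S_{k^*}]\le C\sigma^2n^{-1/3}.
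\]
\item[(b)] For every threshold $\kappa$,
\[
\E[L_\tau]\ge c\sqrt{b\log d}\;\sigma^2n^{-1/3}-\tfrac12\E\big[(\nn\eps^2-\kappa)_+\big].
\]
\end{enumerate}
\end{theorem}

By (a) and the Cauchy--Schwarz inequality, the right-hand side of \eqref{EqMain} with $\theta=1$ is at most $C\sqrt{b\log(dn)}\,\sigma^2n^{-1/3}+2\E[\Delta]$ in this model. For $\kappa=\sigma^2$ we have $\E[\Delta]\le\sigma^2\sqrt{2/n}$. Taking $b=1$ and using \eqref{EqMain2} gives the following.

\begin{corollary}\label{CorSharp}
Let $\kappa=\sigma^2$ or $\kappa=\nn\eps^2$, and fix either growth order. Let $C^*(n,d)$ be the smallest constant such that
\[
\E[L_\tau]\le C^*(n,d)\Big(\E\Big[\min_{k\in\K}\Big(L_k+\frac{\sigma^2k}n\Big)\Big]+\E[\Delta]+\frac{\sigma^2}{\sqrt n}\Big)
\]
holds for CART in all models with Gaussian noise. For $n$ above a numerical constant and $C_0\le\log d\le n^{1/20}$,
\[
c\sqrt{\log d}\le C^*(n,d)\le C\sqrt{\log(dn)}.
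\]
In particular, \eqref{EqHope} is false.
\end{corollary}

\begin{remark}
The example works as follows. Twelve covariates lead the tree to about $n^{2/3}$ blocks. In each block one binary covariate remains to be fitted, and almost all other covariates are slightly corrupted copies of it. Splitting on a copy adds about $b\sigma^2$ to the expected residual sum of squares, but the luckiest copy lowers the realised sum by about $\sigma^2\sqrt{b\log d}$. The copies cut the block in nearly the same way, so this search hardly changes the stochastic error. The residual therefore reaches $\kappa$ before the useful splits are complete.
\end{remark}

\section{A two-step procedure}\label{SecTwo}

The residual does not reveal how much the search for splits has flattered it. A small perturbation of the responses allows us to estimate this amount.

\begin{definition}\label{DefTwo}
Fix $s>0$, draw $Z\sim N(0,\Id)$ independently of the data, and grow the tree on $\tilde Y=Y+sZ$. A tilde marks quantities belonging to this tree.
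\begin{enumerate}
\item Let $m$ be the first size in $\tilde\K$ with $\tilde R_m^2\le\kappa$. Stop growing at the first size $T\ge m$ in $\tilde\K$ with
\[
\tilde R_T^2\le\tilde R_m^2-160\,\kappa\,\omega_m/n,
\]
or at $T=n$ if there is none.
\item Return $\tilde F_{\hat k}=\tilde\Pi_{\hat k}\tilde Y$, where $\hat k$ minimises
\[
V_k=\tilde R_k^2+\frac{2\kappa}{s}\ip{\tilde F_k}{Z}\qquad\text{over }k\in\tilde\K,\ k\le T.
\]
\end{enumerate}
\end{definition}

Only one tree is grown, and nothing beyond size $T$ is used.

\begin{theorem}[Two-step early stopping]\label{ThmTwo}
Let $\eps_i\sim N(0,\sigma^2)$ given $X_i$, let $n\ge3$ and $\theta\in(0,1/20]$. Let $s$ be deterministic and let $\kappa$ be possibly random, with
\[
\frac{\theta\sigma^2}{2\sqrt{n\log n}}\le s^2\le\frac{\theta\sigma^2}{\sqrt{n\log n}},\qquad|\kappa-\sigma^2|\le\theta\sigma^2\quad\text{almost surely}.
\]
Then for CART with either growth order, in every dimension and for every $f$,
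\[
\E\big[\nn{\tilde F_{\hat k}-f}^2\big]\le(1+C\theta)\,\E\Big[\min_{k\in\K}L_k\Big]+C\,\E[(\kappa-\sigma^2)_+]+\frac{C\sigma^2}{\theta^2}\sqrt{\frac{\log n}{n}}.
\]
\end{theorem}

\begin{remark}
The oracle here is the best generation of the original, fully grown tree built from $Y$. By Lemma \ref{LemInt} its loss is at most twice the oracle term in \eqref{EqMR}. The remainder depends neither on $d$ nor on a tree size. Underestimating $\sigma^2$ affects the bound only through $\theta$.
\end{remark}

\begin{remark}
One may insist on returning a generation of the unperturbed tree. Let $\bar k\in\K$ minimise $\nn{\hat F_k-\tilde F_{\hat k}}$. The triangle inequality gives
\[
L_{\bar k}\le\Big(\min_{k\in\K}L_k^{1/2}+2\nn{\tilde F_{\hat k}-f}\Big)^2\le3\min_{k\in\K}L_k+6\nn{\tilde F_{\hat k}-f}^2 .
\]
So Theorem \ref{ThmTwo} holds for $\hat F_{\bar k}$ with leading constant $9+C\theta$. The loss in Theorem \ref{ThmLower} is thus caused by the residual criterion, and another data-driven choice along the same path avoids it.
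\end{remark}

\section{Conclusion}\label{SecConc}

For $d$ between a power of $n$ and $\exp(n^{1/20})$, the price of greedy splitting for the discrepancy principle, as defined in Corollary \ref{CorSharp}, has exact order $\sqrt{\log d}$. For smaller $d$ a gap between $\sqrt{\log d}$ and $\sqrt{\log(dn)}$ remains. In particular, we do not know whether $C^*(n,d)$ is bounded in $n$ for fixed $d$.

The two-step rule has no such gap. Its analysis, however, requires Gaussian noise, and its remainder exceeds $\sigma^2/\sqrt n$ by a factor $\sqrt{\log n}$. We have not bounded the size $T$ or optimised the constant $160$. As in \citet{mr2025}, all results concern the empirical norm.

\appendix
\section{Proofs and supporting results}

\subsection{Proof of Proposition \ref{PropPath} (error decomposition)}

If $\tau\le k$, then $\hat F_\tau-\hat F_k$ lies in the range of $\Pi_k$, which is orthogonal to $Y-\hat F_k$. Hence
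\begin{equation}\label{EqPyth}
\nn{\hat F_\tau-\hat F_k}^2=R_\tau^2-R_k^2\le\kappa-R_k^2 .
\end{equation}
If $\tau>k$, then $R_\tau^2=\kappa$. The operators $\Id-\Pi_\tau$ and $\Pi_\tau-\Pi_k$ commute and are positive semi-definite, so $\ip{Y-\hat F_\tau}{\hat F_\tau-\hat F_k}\ge0$. Expanding $R_k^2$ gives $\nn{\hat F_\tau-\hat F_k}^2\le R_k^2-\kappa$. In both cases \eqref{EqRes} yields
\[
L_\tau\le2L_k+2|R_k^2-\kappa|\le2(B_k+S_k)+2|B_k-S_k|+4|\Gamma_k|+2\Delta,
\]
which is \eqref{EqUp}.

Inequality \eqref{EqLow} is trivial if $R_k^2\ge\kappa$. Otherwise $\tau\le k$, and it follows from the identity in \eqref{EqPyth} and $\nn{\hat F_\tau-\hat F_k}^2\le2L_\tau+2L_k$. \qed

\subsection{Proof of Lemma \ref{LemInt} (interpolated oracle)}

Let $t=(1-\alpha)k+\alpha k'$ with consecutive $k<k'$ in $\K$. Put $x=B_k-B_{k'}\ge0$ and $y=S_{k'}-S_k\ge0$. By orthogonality,
\begin{equation}\label{EqInt}
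B_t+S_t=B_{k'}+S_k+(1-\alpha)^2x+\alpha^2y\ge B_{k'}+S_k+\tfrac12\min(x,y).
\end{equation}
On the other hand, $\min(L_k,L_{k'})=B_{k'}+S_k+\min(x,y)$. \qed

\subsection{Proof of Lemma \ref{LemUnif} (uniform deviation bounds)}

We condition on the design. For $k\ge1$ let $\mathcal P_k$ be the set of partitions of the design into $k$ cells that can arise from recursive axis-parallel splits. Let $\mathcal P_0$ have a single element, corresponding to the zero projection.

A partition in $\mathcal P_k$ is determined by an ordered binary tree with $k$ leaves, the splitting coordinates and the numbers of points in the leaves. Indeed, these numbers tell us how many points each node sends to the left. Thus
\[
|\mathcal P_k|\le4^{k-1}d^{k-1}\binom{n-1}{k-1}\le(4d)^{k-1}(en/k)^k,
\qquad\text{so that}\qquad
\sum_{k=0}^n|\mathcal P_k|e^{-\omega_k}\le\frac54 .
\]

For a fixed $P\in\mathcal P_k$ define $B_P$ and $\Gamma_P$ with the projection belonging to $P$. Subgaussianity gives $\PP(n\Gamma_P^2>2\bar\sigma^2B_Px)\le2e^{-x}$. With the convention $0/0=0$, set
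\[
\xi=\max_k\max_{P\in\mathcal P_k}\Big(\frac{n\Gamma_P^2}{2\bar\sigma^2B_P}-\omega_k\Big)_+ .
\]
Then $\PP(\xi>u)\le\frac52e^{-u}$, so $\E[\xi]\le1+\log\frac52\le2$, and \eqref{EqCross} holds.

Next let $H_P$ be the orthogonal projection onto the span of $f$ and the cell indicators of $P$. Its rank is at most $k+1$. With an independent $\zeta\sim N(0,\Id)$,
\[
\E\exp\Big(\frac{|H_P\eps|^2}{4\bar\sigma^2}\Big)=\E\exp\Big(\frac{\zeta^\top H_P\eps}{\sqrt2\,\bar\sigma}\Big)\le\E\exp\Big(\frac{|H_P\zeta|^2}4\Big)\le2^{(k+1)/2}.
\]
Set
\[
\xi'=\max_k\max_{P\in\mathcal P_k}\Big(\frac{|H_P\eps|^2}{4\bar\sigma^2}-\frac{k+1}2\log2-\omega_k\Big)_+ .
\]
Markov's inequality gives $\PP(\xi'>u)\le\frac54e^{-u}$, so $\E[\xi']\le2$. Since $\omega_k\ge3k$, we obtain $|H_P\eps|^2\le\bar\sigma^2(\frac92\omega_k+4\xi'+2)$ for all $k$ and $P\in\mathcal P_k$. For the partition $P$ of size $k$ chosen by the algorithm, $\hat F_k-f$ lies in the range of $H_P$. Therefore
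\[
L_k=R_k^2-\nn\eps^2+2\ip{\hat F_k-f}{\eps}\le R_k^2-\nn\eps^2+\tfrac12L_k+2\nn{H_P\eps}^2,
\]
and \eqref{EqTrain} follows. \qed

\subsection{Proof of Theorem \ref{ThmInd} (independent splitting)}

Let $\E'$ denote expectation given the design and the partitions. For $k\in\K$ we have $\E'[\Gamma_k^2]=\sigma^2B_k/n$, hence $4\E'|\Gamma_k|\le B_k/2+8\sigma^2/n$. By \eqref{EqUp},
\[
\E'[L_\tau]\le\tfrac92\min_{k\in\K}\E'[L_k]+2\E'[\Delta]+8\sigma^2/n .
\]
The argument \eqref{EqInt} also applies with $\E'[S_t]$ in place of $S_t$. It gives $\min_k\E'[L_k]\le2(B_t+\E'[S_t])=2\E'[L_t]$ for every $t$. Take expectations and then the infimum over $t$. \qed

\subsection{Proof of Theorem \ref{ThmDep} and Corollary \ref{CorAdd} (dependent splitting)}

By \eqref{EqCross}, simultaneously for all $k\in\K$,
\[
4|\Gamma_k|\le4\sqrt{2\bar\sigma^2B_k\omega_k/n}+4\sqrt{2\bar\sigma^2B_k\xi/n}\le6\sqrt{\bar\sigma^2B_k\omega_k/n}+\theta B_k+\frac{8\bar\sigma^2\xi}{\theta n}.
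\]
Insert this into \eqref{EqUp}, minimise over $k$ and take expectations to get \eqref{EqMain}. For \eqref{EqMain2} take $\theta=1$ and use $\omega_k\le k\log(8edn)$ together with $2\sqrt{B_k\bar\sigma^2k/n}\le L_k+\bar\sigma^2k/n$.

For the corollary let $k\le2^J$ be the size of the tree of depth $J$. The quoted training error bound with $g=f$ gives $R_k^2-\nn\eps^2\le V^2/(J+3)$. For $\theta=1$, the expression in braces in \eqref{EqMain} is at most $8L_k+3\bar\sigma^2\omega_k/n$. Apply \eqref{EqTrain}. \qed

\subsection{Proof of Theorem \ref{ThmLower} (lower bound)}

By scaling we may take $\sigma=1$. Constants in $O(\cdot)$ are numerical, and $o(\cdot)$ refers to $n\to\infty$ uniformly over the admissible $d$ and $b$. We take $C_0\ge4$.

\paragraph{Step 1: the model.}
Let $Q$ be the largest power of two with $Q^{18}\le n$, and put
\begin{gather*}
K=Q^{12},\qquad N=n/K,\qquad h=\frac1{8Q^2},\qquad w=\frac b{h^2},\qquad p=\frac wN,\\
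\ell=\log(dn),\qquad\rho=\sqrt{\ell/N}.
\end{gather*}
Then $2^{-12}n^{2/3}\le K\le n^{2/3}$ and $N\ge Q^6$. Since $\ell=o(Q)$ and $1/\ell\le b\le\ell$,
\begin{equation}\label{EqScales}
\rho=o(h),\qquad p\ell=o(1),\qquad\ell=o(w).
\end{equation}

The covariate vector is $(x_1,\dots,x_{12},u,z_0,z_1,\dots,z_q)$ with $q=d-14\ge\sqrt d$. The $x_j$ are uniform on $\{1/Q,2/Q,\dots,1\}$, $u$ is uniform on $[0,1]$, and $z_0$ is a uniform sign. For $j\ge1$, $z_j$ is obtained from $z_0$ by a sign change with probability $p$. All these random choices are independent. The coordinate $u$ only serves to make the design points distinct. The regression function is
\[
f=f_0+hz_0,\qquad f_0=x_1+\dots+x_{12}.
\]

A \emph{box} restricts each of $x_1,\dots,x_{12}$ to a dyadic interval of the grid and leaves the other coordinates free. The $K$ smallest boxes are called \emph{blocks}. A \emph{half-block} is a set $\beta\cap\{z_j=e\}$ with a block $\beta$, $0\le j\le q$ and $e=\pm1$. Write $z_{ij}$ for the coordinate $z_j$ of $X_i$, and let
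\[
I_{\beta j}=\{i:X_i\in\beta,\ z_{ij}\ne z_{i0}\}.
\]

\paragraph{Step 2: a good event.}
Let $\mathcal D$ be the event, depending only on the design, that for all blocks $\beta$, all $e=\pm1$ and all $1\le j<j'\le q$ (including $j=q$ in the second condition),
\[
\#\{i:X_i\in\beta,\ z_{i0}=e\}=\tfrac N2(1+O(\rho)),\qquad|I_{\beta j}|\le2w,\qquad|I_{\beta j}\triangle I_{\beta j'}|\ge w .
\]
These counts are binomial with means $N/2$, $w$ and $2w(1-p)$. Bernstein's inequality, \eqref{EqScales} and a union bound give $\PP(\mathcal D^c)\le n^{-5}$. On $\mathcal D$, every box and half-block contains at least $N/4$ points.

For a given split of a node $A$, the map $D$ in \eqref{EqD} is a seminorm. It has the form $D(y)=n_A^{-1/2}|v^\top y|$, where $v$ is a Euclidean unit vector supported on $A$ with zero sum. In particular, $D(y)^2\le n_A^{-1}\sum_{X_i\in A}(y_i-a)^2$ for every $a\in\R$. Let $\mathcal E$ be the event that
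\begin{enumerate}
\item[(E1)] $D(\eps)\le C\sqrt{\ell/n_A}$ for every split of a box or half-block $A$;
\item[(E2)] $D(Y-hz_0)\le C\sqrt{\ell/n_A}$ for every split of a box $A$ along some $z_j$;
\item[(E3)] $D(Y)\le C\sqrt{\ell/n_A}$ for every split of a box $A$ along $u$;
\item[(E4)] $\big|\sum_{i\in I_{\beta j}:\,z_{i0}=e}\eps_i\big|\le C\sqrt{|I_{\beta j}|\,\ell}$ for all $\beta,j,e$.
\end{enumerate}
For (E1) and (E4), condition on the design and use the Gaussian tail bound. For (E2) and (E3), condition on which points lie in $A$ and on their values of the splitting coordinate. The entries on $A$ of $Y-hz_0=f_0+\eps$, respectively of $Y$, are then i.i.d.\ sums of a bounded and a standard normal variable. As $v$ has zero sum, its scalar product with them is centred and subgaussian with a numerical constant. The number of inequalities is at most a fixed power of $dn$, so $\PP(\mathcal E^c)\le n^{-5}$ for $C$ large enough.

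Put $\mathcal G=\mathcal D\cap\mathcal E$. On $\mathcal G$ the bounds in (E1)--(E3) are $O(\rho)=o(h)$.

\paragraph{Step 3: the tree on $\mathcal G$.}
Consider first a box that is not a block. Suppose a grid coordinate takes $r\ge2$ values in it and a split sends $i$ of them to the left. The population means of $f_0$ on the two sides differ by $r/(2Q)$. All block counts are $N(1+O(\rho))$, and $f_0$ is bounded and constant on blocks. Hence $D(f_0)=\sqrt{i(r-i)}/(2Q)+O(\rho)$. With $D(hz_0)\le h$ and (E1),
\[
\Big|D(Y)-\frac{\sqrt{i(r-i)}}{2Q}\Big|\le h+o(h).
\]
For $i\ne r/2$ we have $\sqrt{i(r-i)}\le r/2-1/r$. The main term at the midpoint $i=r/2$ therefore exceeds all others in this coordinate by at least $1/(2Qr)\ge4h$. So the midpoint is the best split in this coordinate, and it has $D(Y)\ge1/(2Q)-2h>2h$. Splits along $u$ or some $z_j$ have $D(Y)\le h+o(h)$ by (E2) and (E3). Thus CART halves the box into two boxes, with $D(Y)>2h$.

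In a block the grid coordinates are constant. The split along $z_0$ has $D(Y)=h+o(h)$. Every split along a $z_j$ has $D(Y)\le h+o(h)$, and every split along $u$ has $D(Y)=o(h)$. Thus CART cuts the block into two half-blocks, with $h/2<D(Y)<2h$.

In a half-block, $f$ differs from a constant at no more than $2w$ points, each time by $2h$. Every split therefore has $D(f)\le2h\sqrt{8w/N}=o(h)$, and so $D(Y)<h/2$ by (E1).

It follows that breadth-first growth reaches the $K$ blocks after $\log_2K$ generations and splits all of them in the next. Best-first growth splits all larger boxes before any block, and all blocks before any half-block. Both pass through the same partition with $2K$ cells, in which each block $\beta$ is cut along some $z_{j(\beta)}$. Set $k^*=2K$ on $\mathcal G$ and $k^*=0$ otherwise.

\paragraph{Step 4: the loss at $k^*$.}
On $\mathcal G$, approximating $f$ on each block by $f_0+hz_{j(\beta)}$ shows that
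\[
nB_{k^*}\le K\cdot4h^2\cdot2w=8bK.
\]
By (E4), the sum of the $\eps_i$ over $\beta\cap\{z_{j(\beta)}=e\}$ differs by $O(\sqrt{w\ell})$ from the sum $\Sigma_{\beta e}$ over $\beta\cap\{z_0=e\}$. Hence on $\mathcal G$
\[
nS_{k^*}\le\frac8N\sum_{\beta,e}\Sigma_{\beta e}^2+O(Kp\ell),
\]
and the right-hand side has expectation $8K+o(K)$. Outside $\mathcal G$ we have $B_{k^*}\le13^2$ and $S_{k^*}=0$. This proves (a), and also
\begin{equation}\label{EqLk}
n\,\E[L_{k^*}\mathbf 1_{\mathcal G}]\le(8b+9)K .
\end{equation}

\paragraph{Step 5: the residual at $k^*$.}
On $\mathcal G$, the CART split of a block $\beta$ minimises its residual sum of squares. For each $j\ge1$ this sum is therefore at most
\[
\sum_{X_i\in\beta}\big(Y_i-f_0(X_i)-hz_{ij}\big)^2=\sum_{X_i\in\beta}\eps_i^2+\sum_{i\in I_{\beta j}}\big(4hz_{i0}\eps_i+4h^2\big).
\]
With $M_\beta=\max_{1\le j\le q}\sum_{i\in I_{\beta j}}(-z_{i0}\eps_i)$ we obtain on $\mathcal G$
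\[
n\big(\nn\eps^2-R_{k^*}^2\big)\ge4h\sum_\beta M_\beta-8bK .
\]

Sudakov's minoration \citep[Chapter 13]{blm2013} states that a centred Gaussian vector $(G_j)_{j\le q}$ with $\E[(G_j-G_{j'})^2]\ge w$ for $j\ne j'$ satisfies $\E[\max_jG_j]\ge c\sqrt{w\log q}$. On $\mathcal D$ it applies conditionally on the design, and gives $h\,\E[M_\beta\,|\,X]\ge c\sqrt{b\log d}$. Moreover $\sum_\beta|M_\beta|\le\sum_i|\eps_i|$, which has $L^2$-norm at most $n$. So removing $\mathcal E^c$ changes the expectation of $\mathbf 1_{\mathcal D}\sum_\beta M_\beta$ by at most $n^{-3/2}$. Thus
\begin{equation}\label{EqRk}
n\,\E\big[(\nn\eps^2-R_{k^*}^2)\mathbf 1_{\mathcal G}\big]\ge K\big(c\sqrt{b\log d}-8b-1\big).
\end{equation}

\paragraph{Step 6: the loss at $\tau$.}
We have $\nn\eps^2-\nn Y^2=-\nn f^2-2\ip f\eps\le\ip f\eps^2/\nn f^2$, and the last expression has expectation $1/n$. Multiplying \eqref{EqLow} by $\mathbf 1_{\mathcal G}$ gives
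\[
2L_\tau\ge\big(\nn\eps^2-R_{k^*}^2-2L_{k^*}\big)\mathbf 1_{\mathcal G}-(\nn\eps^2-\kappa)_+-\frac{\ip f\eps^2}{\nn f^2}.
\]
By \eqref{EqLk} and \eqref{EqRk},
\[
2\E[L_\tau]\ge\frac Kn\big(c\sqrt{b\log d}-24b-20\big)-\E\big[(\nn\eps^2-\kappa)_+\big].
\]
In the admissible range, both $1$ and $b$ are at most $\sqrt{b\log(d)/C_0}$. The constant $c$ does not depend on $C_0$, so choosing $C_0$ large proves (b). \qed

\subsection{Proof of Theorem \ref{ThmTwo} (two-step procedure)}

The perturbed noise $\tilde\eps=\eps+sZ$ is $N(0,\tilde\sigma^2\Id)$ given the design, with $\tilde\sigma^2=\sigma^2+s^2$. The assumptions imply
\[
\tilde\sigma^2\le\tfrac{10}9\kappa,\qquad|\tilde\sigma^2/\kappa-1|\le3\theta.
\]
Let $k^\circ$ be the smallest minimiser of $\tilde L_k$ over $\tilde\K$, and let $k'$ minimise $\tilde L_k$ over $k\in\tilde\K$, $k\le T$.

\paragraph{Step 1: stopping at $T$ does not lose the oracle.}
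Apply Lemma \ref{LemUnif} to $\tilde Y$ with $\bar\sigma=\tilde\sigma$, and put
\[
\lambda=20\kappa\omega_m/n,\qquad U=2(\kappa-\nn{\tilde\eps}^2)_++\tilde\sigma^2(16\xi'+8)/n .
\]
By \eqref{EqTrain} and $\tilde R_m^2\le\kappa$, we have $\tilde L_m\le\lambda+U$. We claim that
\begin{equation}\label{EqHor}
\tilde L_{k'}\le\tilde L_{k^\circ}+2U .
\end{equation}
This is clear if $T=n$. It is also clear if $U\ge\lambda$, since then $\tilde L_{k'}\le\tilde L_m\le2U$. In the remaining case $\tilde L_m\le2\lambda$, and the definition of $T$ gives
\[
\sqrt{8\lambda}\le(\tilde R_m^2-\tilde R_T^2)^{1/2}=\nn{(\tilde\Pi_T-\tilde\Pi_m)(f+\tilde\eps)}\le\tilde B_m^{1/2}+\tilde S_T^{1/2}\le\sqrt{2\lambda}+\tilde S_T^{1/2}.
\]
Hence $\tilde L_k\ge\tilde S_T\ge2\lambda\ge\tilde L_m$ for all $k\in\tilde\K$ with $k>T$, and so $\tilde L_{k'}=\tilde L_{k^\circ}$. This proves \eqref{EqHor}. Since $\E|\tilde\sigma^2-\nn{\tilde\eps}^2|\le\tilde\sigma^2\sqrt{2/n}$,
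\begin{equation}\label{EqU}
\E[U]\le2\E[(\kappa-\sigma^2)_+]+C\sigma^2/\sqrt n .
\end{equation}

\paragraph{Step 2: selection.}
Write $Z=(s/\tilde\sigma^2)\tilde\eps+W$. Then $W$ is independent of $(X,\tilde Y)$ and has law $N(0,(\sigma^2/\tilde\sigma^2)\Id)$. We have $\tilde L_k=\tilde R_k^2+2\ip{\tilde F_k}{\tilde\eps}$ up to a term not depending on $k$. Up to such a term, with $a=2\tilde\sigma^2/s$,
\begin{equation}\label{EqV}
\frac{\tilde\sigma^2}{\kappa}V_k=\tilde L_k+\Big(\frac{\tilde\sigma^2}\kappa-1\Big)\tilde R_k^2+a\ip{\tilde F_k}W .
\end{equation}
Define
\[
\Xi=\max_{k\in\tilde\K}\Big(a\,|\ip{\tilde F_k-\tilde F_{k^\circ}}W|-\theta\nn{\tilde F_k-\tilde F_{k^\circ}}^2\Big)\ge0 .
\]

Condition on $(X,\tilde Y)$, which fixes $k^\circ$ and all $\tilde F_k$. The successive differences of the $\tilde F_k$ are orthogonal. As $k$ moves away from $k^\circ$ in either direction, $\ip{\tilde F_k-\tilde F_{k^\circ}}W$ therefore has independent centred Gaussian increments. For either sign and $\mu=2\theta n/a$, the process
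\[
\exp\Big(\pm\mu\ip{\tilde F_k-\tilde F_{k^\circ}}W-\frac{\mu^2}{2n}\nn{\tilde F_k-\tilde F_{k^\circ}}^2\Big)
\]
is then a supermartingale starting at one. The maximal inequality, applied to both directions and both signs, gives $\PP(\Xi>x)\le4\exp(-2\theta nx/a^2)$. Thus
\begin{equation}\label{EqXi}
\E[\Xi]\le\frac{2a^2}{\theta n}\le\frac{C\sigma^2}{\theta^2}\sqrt{\frac{\log n}n}.
\end{equation}

The rest of this step is pathwise, so the dependence of $\kappa$ on the data plays no role. For nested projections,
\[
|\tilde R_{\hat k}^2-\tilde R_{k'}^2|=\nn{\tilde F_{\hat k}-\tilde F_{k'}}^2\le2(\tilde L_{\hat k}+\tilde L_{k'}).
\]
Also $\nn{\tilde F_k-\tilde F_{k^\circ}}^2\le4\tilde L_k$ for every $k\in\tilde\K$. So $V_{\hat k}\le V_{k'}$ and \eqref{EqV} imply
\[
\tilde L_{\hat k}-\tilde L_{k'}\le(6\theta+4\theta)(\tilde L_{\hat k}+\tilde L_{k'})+2\Xi .
\]
As $10\theta\le1/2$, we conclude that
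\begin{equation}\label{EqSel}
\tilde L_{\hat k}\le(1+40\theta)\tilde L_{k'}+4\Xi .
\end{equation}

\paragraph{Step 3: removing the perturbation from the oracle.}
Fix the design. For $e\in\R^n$ let $\Phi(e)$ be the smallest loss among the generations of the tree grown on $f+e$. Then $\tilde L_{k^\circ}=\Phi(\tilde\eps)$ and $\min_{k\in\K}L_k=\Phi(\eps)$. The last generation interpolates, so $0\le\Phi(e)\le\nn e^2$.

Put $\eta=s^2/\sigma^2\le\theta/\sqrt{n\log n}$ and $\chi(e)=|e|^2/\tilde\sigma^2$. The density of $\tilde\eps$ with respect to the law of $\eps$ is
\[
(1+\eta)^{-n/2}e^{\eta\chi/2}\le\exp\Big(\frac{\eta(\chi-n)}2+\frac{n\eta^2}4\Big).
\]
This is at most $e^{3\theta}$ on the set $\{\chi\le n+2\sqrt{n\log n}+2\log n\}$. By the bound $\PP(\chi_n^2>n+2\sqrt{nx}+2x)\le e^{-x}$ of \citet{lm2000}, $\tilde\eps$ leaves this set with probability at most $1/n$. The Cauchy--Schwarz inequality and $\E[\nn{\tilde\eps}^4]\le3\tilde\sigma^4$ yield
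\[
\E[\tilde L_{k^\circ}]\le e^{3\theta}\,\E\Big[\min_{k\in\K}L_k\Big]+\tilde\sigma^2\sqrt{3/n}.
\]
Together with \eqref{EqHor}, \eqref{EqU}, \eqref{EqXi} and \eqref{EqSel}, this proves the theorem. \qed

\end{document}
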